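# Exact skin breathing modes in nonreciprocal mechanical lattices: existence and stability at all lattice sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Klein–Gordon chain of $N$ oscillators with asymmetric springs and a cubic onsite force. Its skin breathing modes have so far been obtained by formal expansions and numerical continuation. When the third harmonic clears the linear band, we prove that every linear skin mode continues to exact periodic solutions up to a total amplitude $S$ that does not depend on $N$. The frequency shift is obtained with a uniform relative error, and it decays as $N^{-3}$ at the band edges. We then show that the stability seen at weak amplitude is, for most modes, a finite-size effect. Small modes inside the band are unstable once $S$ exceeds a multiple of $N^{-1/2}$, with growth rate of order $S/N$. The highest mode is stable at every size, whereas the lowest one can be stabilized by increasing the nonreciprocity. In the semi-infinite chain we construct exact localized solutions with any finite set of frequencies in the point gap, without a nonresonance condition, and prove their asymptotic stability at small amplitude.

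## I. Introduction

Active mechanical lattices can transmit forces differently to the left and to the right [1]. As in the Hatano–Nelson (HN) model [2], their normal modes then gather at one end of an open chain. This non-Hermitian skin effect is tied to the point gap, the region enclosed by the spectrum of the periodic chain [3].

Nonlinear skin modes have mostly been studied as stationary states of Schrödinger-type models. They were continued from the linear modes of finite HN chains in Ref. [4]. Yuce observed that they fill the point gap of the semi-infinite chain [5], and their spatial bifurcations were analyzed in Refs. [6,7]. Each such state has a single frequency, so its profile obeys a finite-dimensional map or flow.

A mechanical oscillation generates infinitely many harmonics. Many Manda [8] treated the nonreciprocal Klein–Gordon (KG) chain by multiple scales and found families of skin breathing modes, together with their leading frequency shift. Floquet computations for 24 sites indicated that weak modes are generally stable. Similar methods have since been applied to topological edge breathers [9].

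These results do not control long chains. The spacing of the linear frequencies vanishes as $N$ grows, so neither the expansion nor Lyapunov's center theorem supplies an amplitude range valid for all sizes. Do the modes survive at fixed amplitude? Which of them stay stable? Can a localized motion carry several independent frequencies, which band resonances generically prevent in reciprocal lattices [10]?

Here we answer these questions with proofs, for amplitudes below a threshold independent of $N$. Several ingredients are known. The gauge transformation that turns nonreciprocity into a graded nonlinearity has been used for the HN model [4,11]. Resonances between neighboring modes are known to destabilize $q$-breathers [12,13], and Marín and Aubry described breather instabilities that fade with lattice size [14]. We also use Jost functions, a Lyapunov–Schmidt reduction and Kato's smoothing method [15]. What we add are estimates uniform in size and frequency, the multifrequency solutions, and a proof that the destabilizing resonances occur in every sufficiently long chain.

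Section II constructs the modes, Sec. III gives their stability, and Sec. IV concludes. The proofs are in the appendices.

## II. Exact skin breathing modes

The chain of Ref. [8] obeys

$$\ddot y_n=a_-y_{n-1}+a_+y_{n+1}-(2+\alpha)y_n-gy_n^3,\qquad y_0=y_{N+1}=0,\tag{1}$$

with $a_\pm=1\mp\gamma$, $0<\gamma<1$, $\alpha>0$ and $g\neq0$. Put

$$M=N+1,\qquad r=a_-/a_+,\qquad c=\sqrt{1-\gamma^2},\qquad \omega_0^2=2+\alpha .$$

We count sites from the favored end and write $x_m=y_{M-m}=r^{(1-m)/2}q_m$. Then

$$\ddot q_m+(Hq)_m=-g_mq_m^3,\qquad (Hq)_m=\omega_0^2q_m-c(q_{m+1}+q_{m-1}),\qquad g_m=gr^{1-m}.\tag{2}$$

The semi-infinite chain is Eq. (2) for all $m\ge1$, with $q_0=0$.

The dispersion relation $\omega(k)=(\omega_0^2-2c\cos k)^{1/2}$ has edges $\omega_{\min}=\omega(0)$ and $\omega_{\max}=\omega(\pi)$. The linear modes have wave numbers $k_j=j\pi/M$, frequencies $\omega_j=\omega(k_j)$ and profiles $\psi_j(m)=\sqrt{2/M}\,\sin mk_j$. We set $s_j=\sin k_j$ and

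$$\phi_m(k)=\frac{\sin mk}{\sin k},\qquad \Sigma_p(k)=\sum_{m=1}^Nr^{1-m}\phi_m(k)^p\quad(p=2,4).$$

Throughout, $C$, $O(\cdot)$ and the two-sided bound $\asymp$ involve constants independent of $N$, of the mode and site indices, and of the amplitude. For example, $1\le\Sigma_p\le C$, because $\phi_1=1$ and $|\phi_m|\le m$.

For $f(t)=\sum_\omega\hat f(\omega)e^{i\omega t}$ with countably many real frequencies, let $\|f\|=\sum_\omega|\hat f(\omega)|$. This norm is complete, bounds $\sup|f|$, and satisfies $\|f_1f_2\|\le\|f_1\|\|f_2\|$.

**For finite chains** we assume

$$3\omega_{\min}>\omega_{\max}.\tag{3}$$

This holds for every $\gamma$ when $\alpha\ge1/2$, and hence for the value $\alpha=1$ used in Ref. [8]. As in that work, the total amplitude is $S=\sum_ny_n(0)^2$, taken at a time when all velocities vanish.

**Theorem 1.** *There is $S_0>0$, independent of $N$ and $j$, such that each linear mode $j$ continues to exact periodic solutions for $0<S\le S_0$. They contain only the harmonics $\cos p\Omega t$ with $p$ odd. They depend analytically on the coefficient $A>0$ of $\cos\Omega t$ in $x_1$, and*

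$$\|q_m-A\phi_m(k_j)\cos\Omega t\|\le CmA^3,\qquad S=A^2\Sigma_2(k_j)[1+O(A^2)].\tag{4}$$

*Their frequency is $\Omega=\omega(K)$, where $K\in(0,\pi)$ solves the exact quantization condition*

$$MK+\delta(K,A)=j\pi,\tag{5}$$

*with the phase shift $\delta$ defined in Appendix B. Consequently,*

$$\beta:=\Omega-\omega_j=\frac{3gS\,s_j^2}{4M\omega_j}\,\frac{\Sigma_4(k_j)}{\Sigma_2(k_j)}\,[1+O(S)].\tag{6}$$

The leading term of Eq. (6) is the formula of Ref. [8]. Its relative error is thus $O(S)$ at every size. The frequency stays inside the band for $S\le S_0$. These families therefore need a finite amplitude to become end breathers, even though $\omega_1$ and $\omega_N$ approach the band edges as $N\to\infty$.

The sensitivity $\mathcal S_j=\omega_j^{-1}|\partial\Omega/\partial S|$ at $S=0$ satisfies $\mathcal S_j\asymp s_j^2/N$. For $j=1$ we have $\phi_m\to m$, and summing the two series gives

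$$\lim_{N\to\infty}N^3\mathcal S_1=\frac{3\pi^2|g|\,(3-2\gamma^2)}{4\gamma^2\omega_{\min}^2}.\tag{7}$$

The exponential fits in Ref. [8] therefore do not describe the large-$N$ limit.

**For the semi-infinite chain** we drop assumption (3). Choose $r^{-1/2}<\zeta\le1$, and let $P$ retain the frequencies in the window

$$W_\zeta=\{\omega\in\mathbb R:\ |\omega^2-\omega_0^2|\le c(\zeta+\zeta^{-1})\}.$$

The window $W_1$ is the linear band. Since $c(r^{1/2}+r^{-1/2})=2$, the windows exhaust $\alpha<\omega^2<\alpha+4$, the real section of the point gap. Define

$$w_m=\zeta^{1-m}+\zeta^{3-m}+\dots+\zeta^{m-1},\qquad |q|_\zeta=\sup_m\frac{\|q_m\|}{w_m},\qquad \kappa=\frac1c\sum_{n\ge1}|g_n|\zeta^nw_n^3.\tag{8}$$

The last series converges precisely when $\zeta>r^{-1/2}$. At $\zeta=1$ we have $\kappa=|g|(3-\gamma^2)(1+\gamma)^2/(8c\gamma^4)$.

**Theorem 2.** *Let $f$ be real, with frequencies in $W_\zeta$ and $\kappa\|f\|^2<4/27$. The semi-infinite chain has exactly one solution with $Px_1=f$ and $3\kappa|q|_\zeta^2<1$. Its frequencies are integer combinations of those of $f$, and for all times*

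$$|x_m(t)|\le\tfrac32\|f\|\,m\,(\zeta\sqrt r)^{1-m}.\tag{9}$$

This is a nonlinear superposition principle. Taking $f=\sum_aA_a\cos(\Omega_at+\theta_a)$ gives exponentially localized quasiperiodic breathers with arbitrary frequencies in the point gap. The amplitudes, frequencies and phases are independent parameters, and no Diophantine condition is needed. Infinitely many frequencies are allowed within one window.

The point gap is the natural limit for small solutions. Suppose that $0<X=\sup_m\|x_m\|<\infty$ and that all frequencies obey $|\omega^2-\omega_0^2|\ge2+d$, with $d>0$. Equation (1) gives $(2+d)X\le2X+|g|X^3$, so $X^2\ge d/|g|$.

## III. Floquet stability and dynamics

Writing a perturbation of $x_m$ as $r^{(1-m)/2}\eta_m$ gives the Hamiltonian variational equation

$$\ddot\eta+H\eta+V(t)\eta=0,\qquad V_m(t)=3gx_m(t)^2.\tag{10}$$

Let $\Gamma$ be its largest exponential growth rate. As in Ref. [8], a mode is called stable when all Floquet multipliers have modulus one, that is, when $\Gamma=0$.

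**Theorem 3.** *There is $S_1>0$, independent of $N$, such that the modes of Theorem 1 with $0<S\le S_1$ have the following properties.*

*(a) Every mode satisfies $\Gamma\le CS/N$.*

*(b) The mode $j=N$ is stable for every $N$. So is the mode $j=1$ if $2\omega_{\min}>\omega_{\max}$.*

*(c) If $\alpha\ge1$ and $2\omega_{\min}<\omega_{\max}$, the mode $j=1$ is unstable for all $N\ge N_0(S)$, with $\Gamma\ge S^2/(CN)$.*

These statements hold for both signs of $g$. For $\alpha=1$, the lowest mode changes behavior at

$$\gamma_c=\sqrt{19}/10\approx0.436 .$$

Above $\gamma_c$ it is stable at every size. Below $\gamma_c$ a resonance $\omega_l+\omega_{l'}\approx4\Omega$ destabilizes it in all long chains. The main example of Ref. [8], with $\gamma=0.25$, lies on the unstable side.

Next, fix $\varepsilon\in(0,1)$ and call $j$ *interior* if $\varepsilon\le k_j\le\pi-\varepsilon$. In statements about interior modes the constants, including $S_1$, may depend on $\varepsilon$.

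**Theorem 4.** *Let $j$ be interior and $0<S\le S_1$.*

*(a) If $S\ge C/\sqrt N$, the mode is unstable and $\Gamma\ge|\beta|/2$. Hence $\Gamma\asymp S/N$.*

*(b) If $g\,\omega''(k_j)\le-\varepsilon$, the mode is unstable whenever*

$$S\ge(1+\varepsilon)S_j^*,\qquad S_j^*=\frac{\pi^2|\omega''(k_j)|}{4M^2\omega_j\mathcal S_j}\asymp\frac1N.\tag{11}$$

*(c) Let $\alpha$ range over a compact interval on which Eq. (3) holds, and let $0<\rho\le S_1$. For each $N$ and interior $j$, the mode is stable for all $S\le\rho/N$, except for a set of $\alpha$ of measure at most $C\rho$.*

Part (a) shows that the bound in Theorem 3(a) has the right order. Parts (b) and (c) show that, when $g\omega''<0$, the initial stability interval has length of order $1/N$ for most stiffnesses.

The growth rates vanish as $N\to\infty$, and the semi-infinite chain has a stronger, nonlinear stability property. Below, $\|\cdot\|_2$ is the $\ell^2$ norm over sites.

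**Theorem 5.** *Let $x$ solve the semi-infinite chain, with $|x_m(t)|\le X_m$ and*

$$3|g|\sum_mmX_m^2<c.\tag{12}$$

*If $\mathcal E=\|\eta(0)\|_2+\|\dot\eta(0)\|_2$ is small enough, the solution $x_m+r^{(1-m)/2}\eta_m$ of the full nonlinear equation exists for all $t\ge0$. The quantity $\|\eta\|_2+\|\dot\eta\|_2$ stays below a constant multiple of $\mathcal E$, and the displacement from $x(t)$ tends to zero in $\ell^2$.*

By Eq. (9), condition (12) holds for every solution of Theorem 2 with $\zeta=1$. For any other window it holds when $\|f\|$ is small enough.

The weight in $\mathcal E$ matters, since it magnifies a kick at site $m$ by $r^{(m-1)/2}$. This agrees with the sensitivity to distant kicks seen in Refs. [4,8].

## IV. Conclusion and outlook

Skin breathing modes exist on an amplitude range that does not shrink with the lattice. Their stability depends on their position in the band. The highest mode stays stable, interior modes become weakly unstable in long chains, and the lowest mode is governed by the ratio $\omega_{\max}/\omega_{\min}$. Without the far boundary, the modes belong to a much larger class of stable multifrequency solutions.

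We have not optimized $S_0$ and $S_1$, and we do not claim that they reach the amplitudes simulated in Ref. [8]. Finite chains violating Eq. (3) remain to be treated. The stability of the lowest mode is also undecided when $2\omega_{\min}=\omega_{\max}$, or when $\alpha<1$ and $2\omega_{\min}<\omega_{\max}$.

## Appendix A: Green functions

Write $\lambda=\omega_0^2-c(z+z^{-1})$ with $z=e^{ik}$ and $|z|\le1$. Then $\phi_m=z^{1-m}+z^{3-m}+\dots+z^{m-1}$. The equation $(H-\lambda)u=-F$, with $u_0=0$, can be solved outward from the first site:

$$u_m=\phi_mu_1+\frac1c\sum_{n<m}\phi_{m-n}F_n.\tag{A1}$$

Off the spectrum it can also be solved with the Green function:

$$u=-G(\lambda)F,\qquad G_{mn}=G_{nm}=\frac{\phi_mz^n}{c}\,\frac{1-z^{2(M-n)}}{1-z^{2M}}\quad(m\le n).\tag{A2}$$

The semi-infinite Green function $G^\infty$ lacks the last fraction.

Both kernels obey the same bound, in complementary regions:

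$$\begin{aligned}
&|\phi_m|\le w_m,\qquad |\phi_{m-n}|\le w_m\zeta^n&&\text{if }\zeta\le|z|\le1,\\
&c\,|G^\infty_{mn}|\le w_{\min(m,n)}\,\zeta^{\max(m,n)}\le w_m\zeta^n&&\text{if }|z|\le\zeta .
\end{aligned}\tag{A3}$$

The first line holds because $|z|^a+|z|^{-a}$ decreases on $0<|z|\le1$, and every term of $w_{m-n}$ occurs in $\zeta^nw_m$. The second holds because $\phi_mz^n$ is a polynomial with nonnegative coefficients for $m\le n$, and $w_m$ increases with $m$.

**Lemma 1.** *For a finite chain and complex $\lambda$ off the spectrum,*

$$|G_{mn}(\lambda)|\le Cmn\left[1+\max_l\frac{s_l^2}{M|\lambda-\omega_l^2|}\right].\tag{A4}$$

*Proof.* The last fraction in Eq. (A2) equals $1-z^{2(M-n)}(1-z^{2n})/(1-z^{2M})$. Thus, for $m\le n$,

$$c|G_{mn}|\le m(1+nR),\qquad R=\frac{|1-z^2|}{|1-z^{2M}|}.$$

Let $k'$ be the point of $(\pi/M)\mathbb Z$ nearest to $k$, and put $d=|k-k'|$. Since $\operatorname{Im}k\ge0$,

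$$|1-z^{2M}|\ge C^{-1}\min(1,Md),\qquad |1-z^2|\le2\min(1,|\sin k'|+d).$$

So $R\le C$ if $Md\ge1$ or $\sin k'=0$. Otherwise $\omega(k')=\omega_l$ for some $l$, and $d<1/M<s_l$. Then $R\le Cs_l/(Md)$ and $|\lambda-\omega_l^2|\le Cs_ld$, which proves the claim. ∎

For interior $l$, remove one pole by setting $\widetilde G=G-\psi_l\psi_l^T/(\omega_l^2-\lambda)$. The other poles are at distance at least $1/(CM)$. Lemma 1 bounds $\widetilde G$ on a circle of half that radius. The maximum principle and Cauchy's estimate then give, for small $M|\lambda-\omega_l^2|$,

$$|\widetilde G_{mn}(\lambda)|\le Cmn,\qquad |\widetilde G_{mn}(\lambda)-\widetilde G_{mn}(\omega_l^2)|\le Cmn\,M|\lambda-\omega_l^2|.\tag{A5}$$

Finally, $cG_{mn}=\phi_m(\cos nk-\sin nk\cot Mk)$ for $m\le n$. At $k_l$, the function $\cot Mk$ has residue $1/M$ and zero constant term. Hence, for fixed $m\le n$,

$$\widetilde G_{mn}(\omega_l^2)-c^{-1}\phi_m(k_l)\cos nk_l\to0\qquad(M\to\infty).\tag{A6}$$

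## Appendix B: Construction of the modes

### 1. Proof of Theorem 2

Given $q$, set $F_n=g_nq_n^3$ and define $\mathcal Tq$ one frequency at a time, with $\lambda=\omega^2$. For $\omega\in W_\zeta$ use Eq. (A1) with $u_1=\hat f(\omega)$. For all other $\omega$ use $-G^\infty\hat F(\omega)$. These cases correspond to $|z|\ge\zeta$ and $|z|<\zeta$. The kernels are real and even in $\omega$, so $\mathcal T$ preserves real functions.

Summing Eq. (A3) over frequencies gives

$$|\mathcal Tq|_\zeta\le\|f\|+\kappa|q|_\zeta^3,\qquad |\mathcal Tq-\mathcal Tq'|_\zeta\le3\kappa\max(|q|_\zeta,|q'|_\zeta)^2\,|q-q'|_\zeta.\tag{B1}$$

When $\kappa\|f\|^2<4/27$, the map is a contraction of the ball of radius $\frac32\|f\|$. Its fixed point satisfies $\omega^2\hat q=H\hat q+\hat F$. The right side is summable over frequencies at each site, so $q_m$ is twice continuously differentiable and solves Eq. (2). Iteration from zero produces only integer combinations of the frequencies of $f$. The bound $w_m\le m\zeta^{1-m}$ gives Eq. (9).

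Conversely, take a solution with $|q|_\zeta<\infty$ and $Pq_1=f$. It obeys Eq. (A1) in the window. Outside the window, $\hat q+G^\infty\hat F$ is a multiple of $\phi_m$ and is $O(w_m)$. Since $|z|<\zeta$, it vanishes. Thus $q=\mathcal Tq$, and Eq. (B1) proves uniqueness. ∎

### 2. Proof of Theorem 1

Seek $q_m=\sum_{p=1,3,\dots}Q_{m,p}\cos p\theta$, with $\theta=\omega(k)t$. Let $F_{n,p}$ be the cosine coefficients of $g_nq_n^3$. By Eq. (3), we can fix $\zeta<1$ so close to one that

$$r\zeta^4>1,\qquad 9[\omega_0^2-c(\zeta+\zeta^{-1})]>\omega_0^2+c(\zeta+\zeta^{-1}).$$

Allow complex $A$, and complex $k$ in the strip $|\operatorname{Im}k|\le\ln(1/\zeta)$. For $p\ge3$, the value $\lambda=p^2\omega(k)^2$ then has $|z|<\zeta$.

We solve for these harmonics by Eq. (A2), whose last fraction has modulus at most $2/(1-\zeta^2)$. For $p=1$ we use Eq. (A1) with $u_1=A$. By Eq. (A3), estimate (B1) holds with $|A|$ in place of $\|f\|$ and $2\kappa/(1-\zeta^2)$ in place of $\kappa$.

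There is therefore a fixed point for $|A|\le A_0$, with $A_0$ independent of $N$. As a uniform limit of iterates, it is analytic in $(k,A)$, even and $2\pi$-periodic in $k$, and real for real arguments. It satisfies

$$\|q_m-A\phi_m(k)\cos\theta\|\le Cw_m|A|^3.\tag{B2}$$

For real $k$ we may replace $w_m$ by $m$, since both kernels are at most $Cm$ and $\sum_n\|F_n\|\le C|A|^3$.

Only the boundary condition $Q_{M,1}=0$ remains. For real $k$ and $A$, Eq. (A1) gives

$$Q_{M,1}\sin k=A\operatorname{Im}[e^{iMk}J(k)],\qquad J(k)=1+\frac1{cA}\sum_{n=1}^Ne^{-ink}F_{n,1}.$$

Because $r\zeta^4>1$, we have $J=1+O(A^2)$ throughout the strip. Define

$$\delta(k,A)=\frac{\log J(k)-\log J(-k)}{2i}.$$

This equals $\arg J$ for real arguments and vanishes at $k=0,\pi$. Equation (B2) gives $F_{n,1}=\frac34g_nA^3\phi_n^3+O(A^5r^{-n}w_n^3)$. Cauchy's estimate in the strip then yields, on $[0,\pi]$,

$$\delta=-\frac{3gA^2}{4c}\sin k\,[\Sigma_4(k)+O(A^2)],\qquad \partial_k\delta=O(A^2).\tag{B3}$$

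For small $A$, the function $Mk+\delta$ increases strictly from $0$ to $M\pi$. Thus Eq. (5) has one analytic root $K\in(0,\pi)$ for each $j=1,\dots,N$. By Eq. (B3),

$$K-k_j=\frac{3gA^2s_j\Sigma_4(k_j)}{4cM}[1+O(A^2)].\tag{B4}$$

Since $|\partial_k\phi_m|\le m^2\le mM$, Eqs. (B2) and (B4) imply Eq. (4). Cauchy's estimate also gives $dK/dA=O(A)$ and $dS/dA=2A\Sigma_2+O(A^3)>0$. Hence $S$ parametrizes the family on an interval independent of $N$.

Between $k_j$ and $K$ we have $\omega'(k)=(cs_j/\omega_j)[1+O(A^2)]$. Together with Eq. (B4), this proves Eq. (6). ∎

## Appendix C: Floquet analysis

### 1. Location of the exponents

The potential $V=\sum_{p\text{ even}}V_pe^{ip\Omega t}$ has period $\pi/\Omega$ and real coefficients $V_p=V_{-p}$. By Eq. (4), its value at site $m$ is

$$v_m(2+e^{2i\Omega t}+e^{-2i\Omega t})+O(S^2m^2r^{-m}),\qquad v_m=\tfrac34g_mA^2\phi_m(k_j)^2,\tag{C1}$$

with the error measured in $\|\cdot\|$.

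A Floquet solution with multiplier $-e^{i\pi\nu/\Omega}$ over this period has the form $\eta=e^{i\nu t}\sum_{p\text{ odd}}\eta_pe^{ip\Omega t}$, where

$$[H-(\nu+p\Omega)^2]\eta_p+\sum_{p'}V_{p-p'}\eta_{p'}=0.\tag{C2}$$

There are $2N$ exponents $\nu$ modulo $2\Omega$, counted with multiplicity. They are symmetric under complex conjugation because the monodromy matrix is real and symplectic. Moreover, $\Gamma=\max|\operatorname{Im}\nu|$.

Use the norm $\max_mm^{-1}\sum_p|\eta_p(m)|$. By Eq. (C1), multiplication by $V$ followed by kernels bounded by $Lmn$ has norm at most $CLS$.

Suppose that $|(\nu+p\Omega)^2-\omega_l^2|\ge DSs_l^2/M$ for all $p$ and $l$. Lemma 1 then bounds the norm of $GV$ by $C(S+D^{-1})$. For large $D$ and small $S$, Eq. (C2) has no nonzero solution. Every exponent therefore lies in one of the discs

$$|\nu\mp(\omega_l-\Omega)|\le CSs_l^2/M\pmod{2\Omega}.\tag{C3}$$

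This proves Theorem 3(a).

The same discs apply while $V$ is scaled continuously to zero. Each connected component of their union thus contains as many exponents as disc centers, counted with multiplicity.

The identity $\omega_{l+1}^2-\omega_l^2=2c(s_l+s_{l+1})\tan(\pi/2M)$ gives

$$|\omega_l-\omega_{l'}|\ge\frac{s_l+s_{l'}}{CM}\qquad(l\ne l').\tag{C4}$$

For small $S$, Eqs. (3) and (C4) make discs of the same sign disjoint. Discs of opposite signs can meet only if

$$|\omega_l+\omega_{l'}-2\mu\Omega|\le CS\,\frac{s_l^2+s_{l'}^2}{M},\qquad \mu\in\{1,2\}.\tag{C5}$$

**Lemma 2.** *Mode $j$ is stable if Eq. (C5) fails for every $(l,l',\mu)\ne(j,j,1)$.*

*Proof.* Each disc with $l\ne j$ is isolated and contains one exponent, which is real by symmetry. The solution $\dot q$ has multiplier $-1$, an eigenvalue that has even algebraic multiplicity in a symplectic matrix. It cannot lie in an isolated disc, so it accounts for the two remaining exponents. ∎

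For $j=1$ or $N$, all the differences $\omega_l-\omega_j$ have one sign. Equation (C4) gives

$$|\omega_l+\omega_{l'}-2\omega_j|\ge\frac{s_l+s_{l'}+s_j}{CM}\qquad\text{for }(l,l')\ne(j,j).$$

Since $|\beta|\le CSs_j^2/M$, this excludes $\mu=1$. The case $\mu=2$ is excluded for $j=N$ because $\omega_l+\omega_{l'}\le2\omega_N$. For $j=1$ it is excluded when $2\omega_{\min}>\omega_{\max}$. This proves Theorem 3(b).

### 2. Existence of nearly resonant pairs

**Lemma 3.** *Let $\varpi$ range over a compact subset of $(\omega_{\min},\omega_{\max})$. As $M\to\infty$, there are indices $l,l'$ such that, uniformly in $\varpi$,*

$$\omega_l,\ \omega_{l'}=\varpi+o(1),\qquad \tfrac12(\omega_l+\omega_{l'})=\varpi+O(M^{-3/2}).$$

*Proof.* Let $E(\theta;k)=\frac12[\omega(k+\theta)+\omega(k-\theta)]-\omega(k)$. For $0<k<\pi$, this analytic function of $\theta$ is not identically zero. Otherwise, differentiating at $\theta=k$ would give $\omega'(2k)=0$ and hence $k=\pi/2$, whereas $\omega''(\pi/2)\ne0$.

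Choose $n$ with $\omega_n\le\varpi<\omega_{n+1}$. Set $k=k_n$ and $L=\pi\max|\omega'|$. Let $\theta_*$ be the first positive point where $|E|=2L/M$. By compactness in $k$, it exists for large $M$ and tends to zero uniformly.

Since $|E|\le C\theta^2$, we have $\theta_*\ge M^{-1/2}/C$. Apply the mean value theorem on subintervals of length $M^{-1/2}/C$, using $|E''|\le C$. This gives $|E'|\le CM^{-1/2}$ on $[0,\theta_*]$.

As the integer $p$ runs from $0$ to $\lfloor M\theta_*/\pi\rfloor$, the value $E(\pi p/M)$ therefore moves from $0$ to $\pm2L/M+O(M^{-3/2})$, in steps of size $O(M^{-3/2})$.

For the plus sign, the mean frequency of the pair $(n+p,n-p)$ starts at $\omega_n$ and ends above $\omega_{n+1}$. For the minus sign, use $(n+1+p,n+1-p)$. This shift raises the mean by at most $L/M$ and changes each step by $O(M^{-2})$. The mean then starts at $\omega_{n+1}$ and ends below $\omega_n$. In both cases it crosses $\varpi$. ∎

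### 3. Reduction to two modes

Take $\mu=1$ or $2$, and let $p$ in Eq. (C2) have the parity of $\mu$. For $\mu=2$ this only shifts $\nu$ by a real constant. Let $l,l'$ be interior with $\omega_l-\omega_{l'}$ small, and write

$$\tfrac12(\omega_l+\omega_{l'})=\mu\Omega+\Delta,\qquad \nu=\tfrac12(\omega_l-\omega_{l'})+\sigma,\qquad |\Delta|,|\sigma|\le CS/M.$$

Let $e_1$ be $\psi_l$ in the harmonic $p=\mu$, and let $e_2$ be $\psi_{l'}$ in the harmonic $p=-\mu$. By Eq. (3), all other harmonics stay a fixed distance from the band.

Let $\mathcal G$ act by the corresponding $\widetilde G$ in these two harmonics and by $G$ in the others. Equations (A4) and (A5) show that $\mathcal GV$ has norm $O(S)$.

Insert $\eta=(1+\mathcal GV)^{-1}(c_1e_1+c_2e_2)$ in Eq. (C2). All components vanish except those along $e_1$ and $e_2$. Thus $\nu$ is an exponent whenever the analytic matrix

$$\mathcal M=\begin{pmatrix}\omega_l^2-(\omega_l-\Delta+\sigma)^2&0\\0&\omega_{l'}^2-(\omega_{l'}-\Delta-\sigma)^2\end{pmatrix}+B\tag{C6}$$

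is singular, where

$$B_{ab}=\langle e_a,V(1+\mathcal GV)^{-1}e_b\rangle=\langle e_a,Ve_b\rangle-\langle e_a,V\mathcal GVe_b\rangle+O(S^3/M).\tag{C7}$$

Since $|\psi_l(m)|\le\sqrt{2/M}$, the two displayed terms are $O(S/M)$ and $O(S^2/M)$.

### 4. Proof of Theorem 4(a,b)

Take $\mu=1$, and suppose that $k_l$ and $k_{l'}$ lie within a small distance $\tau$ of $k_j$. Equations (4), (6) and (C1) give $\langle\psi_j,v\psi_j\rangle=2\omega_j\beta[1+O(S)]$, where $|\beta|\asymp S/M$. Replacing either $\psi_j$ by $\psi_l$ or $\psi_{l'}$ changes this by $O(\tau S/M)$.

Define $\xi$ by $\frac12(\omega_l+\omega_{l'})=\omega_j-\xi\beta$, and put $\sigma=\beta u$. For $|\xi|,|u|\le2$,

$$\frac{\mathcal M}{2\omega_j\beta}=\begin{pmatrix}1-\xi-u&1\\1&1-\xi+u\end{pmatrix}+O(S+\tau).$$

The determinant is $-u^2-\xi(2-\xi)+O(S+\tau)$. If $\xi$ stays in a compact subset of $(0,2)$, Rouché's theorem gives a zero near $u=i\sqrt{\xi(2-\xi)}$.

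For (a), apply Lemma 3 with $\varpi=\omega_j-\beta$. It gives $\xi=1+O(S^{-1}M^{-1/2})$. The conditions $C/\sqrt N\le S\le S_1$, with $C$ large, make both $|\xi-1|$ and $\tau$ small. Hence $\Gamma\ge|\beta|/2$.

For (b), take $(l,l')=(j+p,j-p)$. Taylor expansion gives

$$\xi=\frac{2p^2S_j^*}{S}\,[1+O(S+p^2/M^2)].$$

Choose the smallest $p\ge1$ with $2p^2S_j^*/S\ge1/4$. This quantity is at most $2-\varepsilon$ if $p=1$, and at most $1$ otherwise. Moreover, $\tau=\pi p/M\le C\sqrt{S/M}$. For small $S_1$ we obtain $\xi\in[1/5,\,2-\varepsilon/2]$, and there is a nonreal exponent. ∎

### 5. Proof of Theorem 3(c)

Fix a small $S$ and let $M\to\infty$, so that $\Omega\to\omega_{\min}$ and $\phi_m(k_1)\to m$. Define $k_*\in(0,\pi)$ by $\omega(k_*)=2\omega_{\min}$. Take $\mu=2$ and $k_l,k_{l'}\to k_*$. The factor $r^{-m}$ in Eq. (C1) justifies dominated convergence in all the sums below.

*Diagonal entries.* In the two displayed terms of $MB_{11}$ in Eq. (C7), replace $\psi_l$ by $\sqrt{2/M}\sin mk_*$. Replace both kernels $\widetilde G$ by the kernel of Eq. (A6) at $k_*$, and set $\nu=0$ in the other harmonics. The result is a real number $d_M=O(S)$, independent of $l$, $l'$ and $\sigma$. The symmetry $p\to-p$ gives the same number for $MB_{22}$. By Eqs. (A4)–(A6),

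$$MB_{11},\ MB_{22}=d_M+O(S^3)+o(1).$$

*Off-diagonal entries.* Define

$$h_m=r^{1-m}m^3,\qquad \chi_m=r^{1-m}m^2\sin mk_*,\qquad U=c\,(9\Omega^2-H)^{-1}h.$$

The construction in Appendix B gives $Q_{m,3}=gA^3U_m/(4c)$ to leading order, and the higher harmonics sum to $O(mA^5)$. The leading part of $V_4$ at site $m$ is $\frac32g_mQ_{m,1}Q_{m,3}$. In the second term of Eq. (C7), only the intermediate harmonic $p=0$ contributes at order $S^2$. Therefore $MB_{12}$ and $MB_{21}$ both equal $b+O(S^3)+o(1)$, with

$$b=2g^2A^4\left[\frac3{8c}\sum_m\chi_m^2\frac{U_m}{h_m}-\frac9{16}\langle\chi,H^{-1}\chi\rangle\right].\tag{C8}$$

We now show that the two terms do not cancel. The hypotheses give $3<\omega_0^2/c<10/3$. Hence $c>9/10$, $r<3$ and $\omega_{\max}^2<16c/3$.

Let $(TU)_m=U_{m+1}+U_{m-1}$, with fixed ends. The vector $U$ is the fixed point of the contraction

$$U\mapsto(h-TU)/\Lambda,\qquad \Lambda=(9\Omega^2-\omega_0^2)/c\ge6 .$$

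We have $h_1=1$ and $1\le h_2\le8$. For $m\ge2$,

$$\frac{(Th)_m}{h_m}\le\frac{(1+1/m)^3}{r}+r(1-1/m)^3\le\frac72 .$$

Indeed, the middle expression is separately convex in $r\in[1,3]$ and $1/m\in[0,1/2]$, so it suffices to check the four corners. These inequalities show that the contraction preserves the closed set

$$U_1\ge-\tfrac12,\qquad U_m\ge0\ \ (m\ge2),\qquad U_m\le h_m/4\ \ (m\ge1).$$

Its fixed point lies in that set. Also, $\langle\chi,H^{-1}\chi\rangle\ge\|\chi\|_2^2/\omega_{\max}^2$. The bracket in Eq. (C8) is thus at most

$$\left(\frac{3}{32c}-\frac{27}{256c}\right)\|\chi\|_2^2\le-\frac{3\sin^2k_*}{256c}.$$

Consequently $|b|\asymp S^2$.

*Choice of the pair.* Apply Lemma 3 with $\varpi=2\Omega-d_M/(4\Omega M)$, and put $\sigma=u/(4\Omega M)$. For $|u|\le2|b|$,

$$M\mathcal M=\begin{pmatrix}-u&b\\b&u\end{pmatrix}+O(S^3)+o(1).$$

For small $S$ and then large $M$, Rouché's theorem gives a zero of the determinant within $|b|/2$ of $i|b|$. Hence $\Gamma\ge|b|/(8\Omega M)$. ∎

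### 6. Proof of Theorem 4(c)

The constants in Theorem 1 and Eq. (C5) are uniform on the given interval of $\alpha$. We may assume that $\rho$ is small. By Lemma 2 and Eq. (6), instability at some $S\le\rho/N$ requires

$$|\omega_l+\omega_{l'}-2\mu\omega_j|\le C\rho/M^2\tag{C9}$$

for some $(l,l',\mu)\ne(j,j,1)$. The numbers $u=\omega_l^2-\omega_j^2$ and $u'=\omega_{l'}^2-\omega_j^2$ do not depend on $\alpha$, while $\partial_\alpha\omega_j^2=1$.

For $\mu=1$, Eq. (C4) forces $l'<j<l$ after relabeling. With $d=l-l'$ we have $u-u'\asymp d/M$. Multiply Eq. (C9) by the bounded factor $(\omega_l+\omega_{l'}+2\omega_j)[4\omega_j^2-(\omega_l-\omega_{l'})^2]$. This gives

$$|8\omega_j^2(u+u')-(u-u')^2|\le C\rho/M^2.$$

It forces $u+u'\asymp d^2/M^2$ and confines $\alpha$ to an interval of length at most $C\rho/d^2$.

For each $d$, at most $C(1+d^2/M)$ pairs qualify. When $d\le\varepsilon M/(2\pi)$, this follows because shifting both indices by one raises $u+u'$ by at least $1/(CM)$. For larger $d$ the trivial bound $M$ suffices. The total measure is at most

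$$C\rho\sum_{d\le M}(d^{-2}+M^{-1})\le C\rho .$$

For $\mu=2$, Eqs. (3) and (C9) force $u,u'\ge1/C$. Then

$$\frac{\omega_l+\omega_{l'}}{\omega_j}=\sqrt{1+u/\omega_j^2}+\sqrt{1+u'/\omega_j^2}$$

decreases in $\alpha$ at a rate at least $1/C$. Each of the at most $N^2$ pairs excludes measure at most $C\rho/M^2$. ∎

## Appendix D: Nonlinear stability of the semi-infinite chain

We prove Theorem 5. Constants in this appendix may depend on the sequence $X_m$. With $\xi_m=r^{(1-m)/2}\eta_m$, the exact perturbation equation is

$$\ddot\eta+H\eta=F,\qquad F_m=-g(3x_m^2+3x_m\xi_m+\xi_m^2)\eta_m .$$

It is locally well posed in $\ell^2\times\ell^2$. By Eq. (12), there is $\epsilon>0$ such that

$$Z_m=3|g|\left(X_m+\epsilon r^{(1-m)/2}\right)^2\qquad\text{satisfies}\qquad \vartheta=\frac1c\sum_mmZ_m<1.$$

On any interval $[0,t_1]$ where $\|\eta\|_2\le\epsilon$, we have $|F_m|\le Z_m|\eta_m|$.

The sine transform, Plancherel's theorem in time, and $\sin^2mk\le m\sin k$ give

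$$\int_{\mathbb R}|(e^{it\sqrt H}\varphi)_m|^2dt=4\int_0^\pi\frac{\sin^2mk}{\omega'(k)}|\tilde\varphi(k)|^2dk\le Cm\|\varphi\|_2^2,\tag{D1}$$

where $\tilde\varphi$ is the unitary sine transform of $\varphi$.

Extend $F$ by zero beyond $t_1$. The forced solution with zero initial data has Laplace transform $G^\infty(-s^2)\hat F(s)$ for $\operatorname{Re}s>0$. Equation (A3) at $\zeta=1$ gives $|G^\infty_{mn}|\le\sqrt{mn}/c$.

Set $Y=\sup_mm^{-1/2}\|\eta_m\|_{L^2(0,t_1)}$, which is finite. We bound the free part by Eq. (D1), and the forced part by Plancherel's theorem with $\operatorname{Re}s\to0$. This yields $Y\le C\mathcal E+\vartheta Y$, and hence $Y\le C\mathcal E$.

Duhamel's formula and the dual of Eq. (D1) now give

$$\|\eta(t)\|_2+\|\dot\eta(t)\|_2\le C\mathcal E+C\sum_n\sqrt n\,\|F_n\|_{L^2(0,t_1)}\le C\mathcal E .$$

For small $\mathcal E$ the right side is below $\epsilon/2$. By continuity, the solution and these bounds extend to all $t\ge0$.

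Each $\eta_m$ is square integrable in time and has a bounded derivative, so it tends to zero. Dominated convergence then gives $\sum_mr^{1-m}\eta_m(t)^2\to0$. ∎
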